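\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exm}{Example}

\newcommand{\capc}{\operatorname{cap}}
\newcommand{\T}[1]{\mathcal{T}^{tan}_{\le #1}}
\newcommand{\nm}[1]{\langle #1\rangle}

\begin{document}
\title{Short Proofs of the Regularity, Capacity and Expressiveness\\ of Tandem Duplication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tandem duplication replaces a substring $v$ by $vv$. Jain, Farnoud and Bruck proved that the strings generated from any seed by duplications of length at most $3$ form a regular language, and they found its exact capacity. Their proof uses a computer check for the seed $012$ and a case analysis for longer seeds. We give a short proof that treats all alphabets and seeds at once. It rests on two observations: only strings of distinct symbols need to be duplicated, and a duplication never creates a new suffix of distinct symbols. The automaton is then obtained by attaching cycles to a path that spells the seed, and the capacity follows from the Fibonacci recurrence. We also reprove their classification of fully expressive systems, deriving all its negative cases from one quantity that no duplication can increase.
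\end{abstract}

\begin{IEEEkeywords}
Tandem duplication, regular language, finite automaton, capacity, expressiveness, square-free strings.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Repeats make up over half of human DNA~\cite{Lander}. One mutation that produces them is \textit{tandem duplication}, in which a segment is copied and the copy is placed directly after it, as in $G\underline{ACT}G\to GACTACTG$. A \textit{tandem duplication string system} is the set of strings that can evolve from a given \textit{seed} when the copied segments have length at most $k$. Its \textit{capacity} measures how fast the number of its strings grows with their length. It is \textit{fully expressive} if every string occurs inside one of its members.

Our main subject is the theorem of Jain, Farnoud and Bruck~\cite{JFB} that for $k\le3$ every such system is a regular language, with the capacity shown in Table~\ref{table:cap}. The smallest interesting case already shows our method.

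\begin{exm}\label{exm:binary}
Take the seed $01$ and $k=2$, and draw a path that spells $01$. After reading $0$ we may repeat $0$, so we add a loop there. After reading $01$ we may repeat $1$ or $01$, so we add a loop and a cycle of length $2$. Halfway around this cycle we have read $010$, and may repeat $0$ or $10$. The first needs one more loop. The second needs nothing, because the cycle we are on already spells $10$. The construction therefore stops. Its four states accept the binary strings that begin with $0$ and end with $1$, and the capacity is $1$.
\end{exm}

The same procedure stops for every seed, provided that we add cycles only for strings of distinct symbols. Two lemmas of a few lines each show that the resulting automaton is correct, and the proof never has to list its transitions.

We also give short proofs of the results of~\cite{JFB} on expressiveness, which are collected in Table~\ref{table:exp}. The three negative rows have a common cause.

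\begin{exm}
Over $\{0,1,2\}$ with $k=3$, count the occurrences of $01210$. Copying a segment that contains $0$ creates only pairs of consecutive $0$s with at most two symbols between them. Copying a segment without $0$ leaves a repeat in the stretch that it changes, and $121$ has no repeat. So the count never grows, and no seed gives a fully expressive system.
\end{exm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|}
\hline
$k$ & seed & capacity\\\hline
$3$ & has three consecutive, pairwise distinct symbols & $\log_{|\Sigma|}\frac{3+\sqrt5}{2}$\\\hline
$3$ & has no such three symbols, and is not constant & $\log_{|\Sigma|}2$\\\hline
$2$ & not constant & $\log_{|\Sigma|}2$\\\hline
$2,3$ & constant & $0$\\\hline
$1$ & any & $0$\\\hline
\end{tabular}
\caption{Capacity over an alphabet $\Sigma$ (Theorem~\ref{thm:cap}).}
\label{table:cap}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
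\hline
$|\Sigma|$ & seed & $k$ & fully expressive & proof\\\hline
$2$ & any & $1$ & no & Theorem~\ref{thm:no}\\\hline
$2$ & $01$ & $\ge2$ & yes & Theorem~\ref{thm:yes}\\\hline
$3$ & any & $\le3$ & no & Theorem~\ref{thm:no}\\\hline
$3$ & $012$ & $\ge4$ & yes & Theorem~\ref{thm:yes}\\\hline
$\ge4$ & any & any & no & Theorem~\ref{thm:no}\\\hline
\end{tabular}
\caption{Expressiveness. The one-symbol alphabet is trivial.}
\label{table:exp}
\end{table}

\paragraph*{Related Work}
The capacity of duplication systems was introduced in~\cite{FSB}. Leupold, Mitrana and Sempere~\cite{LMS} showed that regularity can fail when $k\ge4$. Duplication applied to a whole regular language is studied in~\cite{ILS,Ito}, where regularity is shown to be preserved for $k=2$, and Leupold~\cite{Leupold} proves regularity preservation for a class of rewriting systems defined by periods.

The results proved here are those of~\cite{JFB}, and our contribution is the proofs. In~\cite{JFB}, an automaton for the seed $012$ is checked using powers of its labeled adjacency matrices, partly by computer, together with a notion of superstate. A regular expression for longer seeds is then checked in five cases, repeated symbols in the seed are handled by recoloring, and the capacity comes from Perron--Frobenius theory. We need none of these steps. We do keep the overall plan of~\cite{JFB}, which is to show that the copied string can be read a second time in the automaton. Our cycles also form the same six-state component that appears there, and again in the automata drawn by Tang and Farnoud~\cite{TF}. Enlarging an automaton until it is closed under a set of rules is a standard technique in string rewriting~\cite{BO}.

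Lemma~\ref{lem:blocks} is due to Chee, Chrisnata, Kiah and Nguyen~\cite{CCKN}, and we include its proof. They also show that duplications of length at most $3$ can be reordered by length. This offers another route to regularity, one length at a time, but our argument needs no reordering. What replaces these analyses is the naming of states by strings, combined with Lemma~\ref{lem:suffix}. For expressiveness, the use of Thue's theorem, the test strings and the shortening steps in Theorem~\ref{thm:yes} come from~\cite{JFB}. The counting argument in Theorem~\ref{thm:no} replaces three separate proofs given there.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reg} proves regularity, Section~\ref{sec:capexp} treats capacity and expressiveness, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be a finite alphabet, and let $|x|$ denote the length of a string $x\in\Sigma^*$. A \textit{duplication} of a nonempty string $v$ turns $uvw$ into $uvvw$, and its length is $|v|$. Given $k\ge1$, we write $x\Rightarrow y$ if $y$ can be obtained from $x$ by zero or more duplications of length at most $k$. This relation is transitive, and $x\Rightarrow y$ implies $xa\Rightarrow ya$ for every $a\in\Sigma$.

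For a nonempty seed $s=s_1\dotsm s_m$, the system $S=(\Sigma,s,\T{k})$ is the set $\{y: s\Rightarrow y\}$. When $|\Sigma|\ge2$, its capacity is
\[
\capc(S)=\limsup_{n\to\infty}\frac1n\log_{|\Sigma|}|S\cap\Sigma^n|.
\]
A string \textit{occurs in} $S$ if it is a substring of a member of $S$, and $S$ is fully expressive if all strings occur in it.

An automaton is a finite directed graph with edges labeled by symbols, a start state and an accepting state. It may be nondeterministic, and paths may repeat states. It accepts the strings spelled by paths from the start state to the accepting state, and these form a regular language.

A \textit{square} is a string $vv$ with $v$ nonempty. A string is \textit{square-free} if none of its substrings is a square. The only outside result that we use is Thue's theorem~\cite{Thue}: over three symbols there are square-free strings of every length. It is needed only for the last row of Table~\ref{table:exp}.

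\section{Regular Languages for Short Duplications}\label{sec:reg}
Fix $k\le3$. A \textit{block} is a nonempty string of length at most $k$ whose symbols are pairwise distinct.

\begin{lem}\label{lem:blocks}
Every duplication of length at most $k$ is a composition of duplications of blocks.
\end{lem}
\begin{IEEEproof}
A string of length at most $3$ with a repeated symbol has the form $aa$, $aab$, $baa$ or $aba$, where possibly $a=b$. Each is duplicated by two shorter duplications, of the underlined strings:
\begin{align*}
\underline{a}a&\to \underline{a}aa\to aaaa, &
a\underline{ab}&\to aab\underline{a}b\to aabaab,\\
\underline{ba}a&\to b\underline{a}baa\to baabaa, &
\underline{ab}a&\to ab\underline{a}ba\to abaaba.
\end{align*}
The lemma follows by induction on the length.
\end{IEEEproof}

\begin{lem}\label{lem:suffix}
If $x\Rightarrow y$ and $y$ ends in a block $v$, then $x$ ends in $v$.
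\end{lem}
\begin{IEEEproof}
It suffices to treat one duplication, say $x=\alpha u\beta$ and $y=\alpha uu\beta$. A suffix of $y$ longer than $u\beta$ contains the last symbol of both copies of $u$, so it is not a block. Hence $v$ is a suffix of $u\beta$, and so of $x$.
\end{IEEEproof}

\begin{thm}\label{thm:reg}
For every alphabet $\Sigma$, every seed $s$ and every $k\le3$, the system $S=(\Sigma,s,\T{k})$ is a regular language.
\end{thm}
\begin{IEEEproof}
We build an automaton in which each state $q$ carries a string $\nm q$, its \textit{name}. Different states may have the same name. Begin with a path $q_0\to q_1\to\dots\to q_m$ that spells $s$, and set $\nm{q_i}=s_1\dotsm s_i$. The start state is $q_0$ and the accepting state is $q_m$.

To \textit{attach} a block $v_1\dotsm v_\ell$ at a state $p$, add a cycle from $p$ to $p$ that spells it and passes through $\ell-1$ new states. The $j$th new state is named $\nm p v_1\dotsm v_j$. We apply two rules.
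\begin{itemize}
\item At each $q_i$, attach every block that is a suffix of its name.
\item At each state created on a cycle of length $\ell$, attach every block shorter than $\ell$ that is a suffix of its name.
\end{itemize}
The cycle lengths decrease, so the automaton is finite. It has two properties.

\smallskip
(A) \textit{If a path from $q_0$ to $q$ spells $x$, then $\nm q\Rightarrow x$.}

This is clear for the empty path. Suppose that it holds for a path to $q$, and follow one more edge, labeled $a$, to $q'$. If this edge closes the cycle of a block $v$ attached at $q'$, then $\nm qa=\nm{q'}v$, and $\nm{q'}$ ends in $v$. Otherwise $\nm qa=\nm{q'}$. In both cases $\nm{q'}\Rightarrow\nm qa\Rightarrow xa$.

\smallskip
(B) \textit{Every block that is a suffix of $\nm q$ is spelled by a cycle from $q$ to $q$.}

For $q=q_i$ this is the first rule. Otherwise $q$ is the $j$th new state on the cycle of a block $v_1\dotsm v_\ell$, and $\nm q$ ends in $v_1\dotsm v_\ell v_1\dotsm v_j$. Suffixes longer than $\ell$ contain $v_j$ twice, so they are not blocks. The suffix of length $\ell$ is spelled by going once around this cycle from $q$. The shorter ones were attached by the second rule.

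\smallskip
Since $\nm{q_m}=s$, property (A) shows that every accepted string lies in $S$. Conversely, $s$ is accepted. Suppose that $uvw$ is accepted and $v$ is a block, and let $q$ be the state reached after $uv$ on an accepting path. By (A) we have $\nm q\Rightarrow uv$, so $\nm q$ ends in $v$ by Lemma~\ref{lem:suffix}. By (B) we can insert a cycle spelling $v$ at $q$, so $uvvw$ is accepted. By Lemma~\ref{lem:blocks}, every string of $S$ is accepted.
\end{IEEEproof}

\begin{exm}\label{exm:012}
For the seed $012$ and $k=3$, the construction gives the ten states below, listed by name. Here $\varepsilon$ is the empty string, the accepting state is $012$, and each entry is the state reached on reading the symbol at the left.
\begin{center}
\footnotesize
\begin{tabular}{|c|c|c|cc|cccccc|}
\hline
 & $\varepsilon$ & $0$ & $01$ & $010$ & $012$ & $0120$ & $01201$ & $0121$ & $01202$ & $012010$\\\hline
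$0$ & $0$ & $0$ & $010$ & $010$ & $0120$ & $0120$ & $012010$ & -- & $0120$ & $012010$\\
$1$ & -- & $01$ & $01$ & $01$ & $0121$ & $01201$ & $01201$ & $0121$ & -- & $01201$\\
$2$ & -- & -- & $012$ & -- & $012$ & $01202$ & $012$ & $012$ & $01202$ & --\\\hline
\end{tabular}
\end{center}
\end{exm}

\section{Capacity and Expressiveness}\label{sec:capexp}
From now on $|\Sigma|\ge2$.

\subsection{Capacity}
The capacity depends on the seed only through the length of its longest block. Put
\[
\lambda_1=1,\qquad \lambda_2=2,\qquad \lambda_3=\frac{3+\sqrt5}{2}.
\]

\begin{thm}\label{thm:cap}
Let $S=(\Sigma,s,\T{k})$ with $k\le3$, and let $d$ be the greatest length of a block that is a substring of $s$. Then $\capc(S)=\log_{|\Sigma|}\lambda_d$.
\end{thm}
\begin{IEEEproof}
We count paths in the automaton of Theorem~\ref{thm:reg}. For $1\le i\le m$, let $G_i$ consist of $q_i$ and all cycles attached to it, directly or indirectly. Let $d_i$ be the length of the longest block that is a suffix of $\nm{q_i}$, so that $d=\max_i d_i$. Let $N_i(n)$ be the number of paths of length $n$ in $G_i$ that start at $q_i$. The two rules give three shapes.
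\begin{itemize}
\item If $d_i=1$, then $G_i$ is a single loop, and $N_i(n)=1$.
\item If $d_i=2$, then $G_i$ is a $2$-cycle with a loop at both states, and $N_i(n)=2^n$.
\item If $d_i=3$, then $G_i$ is a directed triangle through $q_i$. Each corner is joined by a $2$-cycle to an outer state of its own, and all six states have loops. The numbers $a_n$ and $b_n$ of paths of length $n$ from a corner and from an outer state satisfy
\[
a_0=b_0=1,\qquad a_{n+1}=2a_n+b_n,\qquad b_{n+1}=a_n+b_n.
\]
So $b_0,a_0,b_1,a_1,\dotsc$ are the Fibonacci numbers $1,1,2,3,\dotsc$. With $\varphi=(1+\sqrt5)/2$, this gives $\varphi^{2n}\le a_n\le\varphi^{2n+1}$, and $\varphi^2=\lambda_3$.
\end{itemize}
In every case $\lambda_{d_i}^n\le N_i(n)\le2\lambda_{d_i}^n$.

An accepting path of length $m+n$ consists of the $m$ edges of the seed path and one closed path at $q_i$ in each $G_i$. The lengths of the closed paths add up to $n$, and can be chosen in at most $(n+1)^m$ ways. Therefore
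\begin{equation}\label{eq:upper}
|S\cap\Sigma^{m+n}|\le (n+1)^m\,2^m\lambda_d^n.
\end{equation}

For the lower bound, choose $i$ with $d_i=d$. The edges of $G_i$ that leave a state are the first edges of the cycles in (B). Their labels differ, because different suffixes of a block begin with different symbols. So the paths counted by $N_i(n)$ spell different strings. Each of them can return to $q_i$ in exactly three more steps, using the loop at $q_i$ as padding. Inserting these closed paths into the seed path gives
\begin{equation}\label{eq:lower}
|S\cap\Sigma^{m+n+3}|\ge\lambda_d^n.
\end{equation}
The theorem follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{IEEEproof}

This proves Table~\ref{table:cap}. In particular, $(\{0,1,2\},012,\T{3})$ has capacity $\log_3\frac{3+\sqrt5}{2}\simeq0.876036$, while the seed $0112$ has $d=2$ and gives $\log_32$.

\subsection{Expressiveness}
In this subsection $k$ is arbitrary and $0\in\Sigma$.

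\begin{thm}\label{thm:no}
Suppose that there is a square-free string $t$ of length $k$ over $\Sigma\setminus\{0\}$. Then, for every seed $s$, the system $S=(\Sigma,s,\T{k})$ is not fully expressive, and $\capc(S)<1$. The hypothesis holds if $|\Sigma|=2$ and $k=1$, if $|\Sigma|=3$ and $k\le3$, and if $|\Sigma|\ge4$.
\end{thm}
\begin{IEEEproof}
A \textit{gap} is the substring between two consecutive occurrences of $0$. Consider a duplication of $v$. If $v$ contains no $0$, then at most one gap changes, and it now contains $vv$, so it is not $t$. If $v=\alpha0\beta$, then the duplication inserts $\beta\alpha0$ directly after a $0$. The old gaps remain, and the new ones have length at most $|\beta\alpha|<k$.

Thus the number of gaps equal to $t$ never increases. The seed has fewer than $|s|$ gaps, so $z=(0t)^{|s|}0$ does not occur in $S$. Cutting the members of $S$ into pieces of length $r=|z|$, none of which is $z$, gives $|S\cap\Sigma^n|\le(|\Sigma|^r-1)^{n/r}|\Sigma|^r$. Hence $\capc(S)<1$.

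For the last statement, take $t=1$ if $|\Sigma|=2$, a prefix of $121$ if $|\Sigma|=3$, and a string given by Thue's theorem if $|\Sigma|\ge4$.
\end{IEEEproof}

\begin{thm}\label{thm:yes}
The systems $(\{0,1\},01,\T{k})$ with $k\ge2$ and $(\{0,1,2\},012,\T{k})$ with $k\ge4$ are fully expressive.
\end{thm}
\begin{IEEEproof}
It suffices to take $k=2$ in the first case and $k=4$ in the second. Then every string of length $k$ that omits a symbol of $\Sigma$ contains a square.

Suppose that $w$ is a shortest string that does not occur in the system, and let $a$ be its last symbol. Then $w$ contains no square $vv$ with $|v|\le k$, since it would arise by duplication from a shorter string. Nor can $w=\alpha a\beta a$ with $|a\beta|\le k$, since $\alpha a\beta$ occurs and we could duplicate $a\beta$. It follows that $|w|\le k$, because otherwise the $k$ symbols before the last would omit $a$ and so contain a square. Hence the last symbol of $w$ appears in it only once. By symmetry, so does the first. As $|\Sigma|\le3$, the symbols between them are all equal, so there is at most one. Thus the symbols of $w$ are distinct.

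However, every ordering of $\Sigma$ occurs. In the binary case, $01\to0101$ gives both. In the ternary case, $012\to012012$ gives $012$, $120$ and $201$. Also $0\underline{12}\to\underline{0121}2\to012101212$ gives $210$, and duplicating $210$ gives $102$ and $021$. So $w$ occurs, a contradiction.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
For duplications of length at most $3$, one construction gives both the regularity and the exact capacity of every system. In the proof of regularity, the bound $k\le3$ is used only in Lemma~\ref{lem:blocks}. For any $k$, the same automaton therefore accepts exactly the strings generated by duplicating blocks. The lemma fails at length $4$: duplicating $0121$ in $01212$ creates the substring $210$, which no path in Example~\ref{exm:012} spells. Finding the capacity for $k\ge4$, a problem posed in~\cite{JFB}, will require a way to handle such duplications.

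\end{document}
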